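# A one-page proof that a fast man escapes countably many lions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen, Holm, Rotenberg and Wulff-Nilsen proved that a man with speed $1+\varepsilon$ can forever evade countably many unit-speed lions in the plane. We give a self-contained one-page proof. The only geometry it uses is the triangle inequality and the circumference of a circle.

## 1. Introduction

Identify the plane with $\mathbb C$. A *$v$-path from $a$* is a map $p:[0,\infty)\to\mathbb C$ with $p(0)=a$ and $|p(s)-p(t)|\le v|s-t|$ for all $s,t$. A rule that produces paths from other paths is *causal* if, for every $t$, inputs that agree on $[0,t]$ give outputs that agree on $[0,t]$. Compositions and pointwise limits of causal rules are causal.

**Theorem 1** ([2, Theorem 1]). *Let $\varepsilon>0$, let $a\in\mathbb C$, and let $b_1,b_2,\dots$ be points different from $a$. There is a causal rule that, given a $1$-path $\ell_n$ from $b_n$ for each $n\ge1$ (the lions), produces a $(1+\varepsilon)$-path $m$ from $a$ (the man) such that $m(t)\ne\ell_n(t)$ for all $n$ and $t$.*

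Such a rule is exactly a *winning strategy for the man* as defined in [2], following Bollobás, Leader and Walters [4]. The definition in [2] has the inputs agree on $[0,t)$, which is equivalent for continuous paths with fixed starting points. The points $b_n$ may be dense in the plane.

### Previous work

The case of finitely many lions is due to Chernous'ko [5], as reported in [2], and was rediscovered in [1]. A recent treatment of finitely many slower pursuers in a linear differential game is [6].

Theorem 1 is due to Abrahamsen, Holm, Rotenberg and Wulff-Nilsen [2], and theirs is the only proof of it that I know. They also suggest, without proof, that Chernous'ko's technique extends to infinitely many lions.

The proof in [2] constructs a sequence of men. Each is slightly faster than his predecessor, follows him closely, and avoids one more lion by running around it at a small distance. The actual man is the limit. I take this outline from [2]. Nearly all the work there lies in the step that adds one lion. It requires five claims, ten figures, a chain of interdependent trigonometric constants, and a comparison of two winding angles.

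### What is new

Lemma 2 below replaces that whole step. Three changes make its proof short.

1. **The man fixes a direction rather than a destination.** In each short round he keeps one heading, even if it carries him past the point he aimed at. The bearing of a destination changes as the lion pushes him about, and the lion may sit on the destination. Neither problem arises for a direction, so the winding argument and its case distinctions disappear.
2. **He circles in the lion's frame of reference.** He copies the lion's motion and spends his surplus speed on a uniform rotation. His distance from the lion is then exactly constant, and there are no discretization errors.
3. **He uses only the present position of the man he follows.** The predecessor may take any Lipschitz path, so the induction needs no polygonal structure or advance knowledge of milestones.

Safety and tracking then reduce to one inequality each, (1) and (2) below. Section 2 is the complete proof. Section 3 contains three short complements that the proof does not use.

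## 2. The proof

We first show that a man can stay close to a slower guide while avoiding one slower lion.

**Lemma 2.** *Let $0<v<w$, let $\delta>0$, and let $a\ne b$ be points. There are a number $c\in(0,\delta]$ and a causal rule that, given a $v$-path $g$ from $a$ (the guide) and a $v$-path $\ell$ from $b$ (the lion), produces a $w$-path $m$ from $a$ such that*

$$|m(t)-\ell(t)|\ge c\quad\text{and}\quad|m(t)-g(t)|\le\delta\qquad\text{for all }t\ge0.$$

**Proof.** Put

$$\eta=w-v,\qquad h=\frac{\delta}{4w},\qquad c=\min\Big\{\delta,\ |a-b|,\ \frac{\eta^2h}{4\pi w}\Big\}.$$

Divide time into rounds $[kh,(k+1)h]$ for $k=0,1,2,\dots$. At the start of round $k$ the man notes the direction $u$ of the guide:

$$g(kh)-m(kh)=d_ku,\qquad d_k\ge0,\quad |u|=1,$$

with $u=1$ if $d_k=0$. He keeps $u$ fixed during the round and acts as follows.

* **Run** with velocity $wu$ until the first time $s\ge kh$ at which $|m(s)-\ell(s)|=c$.
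* **Swing** around the lion along
 $$m(t)=\ell(t)+e^{i\eta(t-s)/c}\,\big(m(s)-\ell(s)\big)$$
 until the first time $s'\ge s$ at which $m(s')-\ell(s')=cu$.
* **Run again** with velocity $wu$ for the rest of the round.

A phase may have length zero, and the round ends at time $(k+1)h$ whichever phase he is in. The rule is causal, since the motion and the changes of phase depend only on past and present positions. During a swing, $m$ is the sum of a motion of speed at most $v$ and a rotation of speed $\eta$. Hence $m$ is a $w$-path.

*The lion stays at distance at least $c$.* This holds at time $0$. If it holds at the start of a round, it holds during the first run by continuity, and during the swing with equality. During the second run, $m(t)-\ell(s')=\big(c+w(t-s')\big)u$, so

$$|m(t)-\ell(t)|\ \ge\ c+w(t-s')-v(t-s')\ \ge\ c.\tag{1}$$

*The guide stays within distance $\delta$.* Without a swing, the man would end round $k$ at the point $p=m(kh)+whu$. A swing lasts at most $2\pi c/\eta$, and during it he departs from this straight motion at speed at most $2w$. So he ends the round within $4\pi wc/\eta\le\eta h$ of $p$. Also $|p-g(kh)|=|d_k-wh|$, and the guide moves at most $vh$ during the round. Therefore

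$$d_{k+1}\ \le\ \eta h+|d_k-wh|+vh\ =\ |d_k-wh|+wh.\tag{2}$$

Thus $0\le d_k\le2wh$ implies $d_{k+1}\le2wh$. Since $d_0=0$, we have $d_k\le2wh$ for all $k$. Within a round the distance to the guide grows by at most $2wh$, so it never exceeds $4wh=\delta$. ∎

**Proof of Theorem 1.** Fix speeds $1=v_0<v_1<v_2<\dots<1+\varepsilon$. Let $m_0$ be the constant path at $a$, and let $c_0=1$. For $n=1,2,\dots$, apply Lemma 2 with $v=v_{n-1}$, $w=v_n$ and $\delta=c_{n-1}/3$ to the guide $m_{n-1}$ and the lion $\ell_n$. This gives a constant $c_n\in(0,c_{n-1}/3]$, independent of how the lions move, and a $v_n$-path $m_n$ from $a$, depending causally on the lions. At all times,

$$|m_n-\ell_n|\ge c_n\qquad\text{and}\qquad|m_n-m_{n-1}|\le c_{n-1}/3.$$

For $N\ge n\ge0$ it follows that, at all times,

$$|m_N-m_n|\ \le\ c_n\Big(\frac13+\frac19+\frac1{27}+\cdots\Big)=\frac{c_n}2.\tag{3}$$

Since $c_n\to0$, the paths $m_n$ converge uniformly to a path $m$. Each $m_n$ is a $(1+\varepsilon)$-path from $a$ that depends causally on the lions, so the same is true of $m$. Letting $N\to\infty$ in (3) gives, for all $n\ge1$ and $t\ge0$,

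$$|m(t)-\ell_n(t)|\ \ge\ |m_n(t)-\ell_n(t)|-|m(t)-m_n(t)|\ \ge\ c_n/2\ >\ 0.\qquad ∎$$

## 3. Complements

### 3.1. The same proof gives more

No uniform gap between the speeds is needed, and the man can stay close to any prescribed slower path.

**Proposition 3.** *Let the man start at $a$ with top speed $V>0$. For each $n\ge1$, let lion $n$ start at $b_n\ne a$ with top speed $s_n<V$. Let $\gamma$ be an $s_0$-path from $a$ with $s_0<V$, and let $\rho>0$. There are constants $r_n>0$ and a strategy for the man that guarantees*

$$|m(t)-\gamma(t)|\le\rho\quad\text{and}\quad|m(t)-\ell_n(t)|\ge r_n\qquad\text{for all }n\text{ and }t.$$

**Proof.** Choose $0<v_0<v_1<\dots<V$ with $v_0\ge s_0$ and $v_{n-1}\ge s_n$ for all $n\ge1$. Repeat the proof of Theorem 1 with $m_0=\gamma$ and $c_0=\rho$, and take $r_n=c_n/2$. The bound on $|m-\gamma|$ follows from (3) with $n=0$. ∎

In particular, the man can survive inside an arbitrarily small disc around his starting point.

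### 3.2. Finitely many lions need no instant reactions

During a swing the man responds to the lion's present position, as the definition of a strategy allows. For finitely many lions, [2] also obtains an *equitemporal* strategy: for some $\sigma>0$, the man decides at each time $k\sigma$ how he will move until time $(k+1)\sigma$. We recover this by adding a delay.

Against $N$ lions, (3) shows that $m_N$ keeps distance at least $r=c_N/2$ from all of them. Put $\sigma=r/(4(1+\varepsilon))$ and define

$$\tilde m(0)=a,\qquad \tilde m\big((k+1)\sigma\big)=m_N(k\sigma)\quad(k\ge0),$$

interpolating linearly in between. Then $\tilde m$ is a $(1+\varepsilon)$-path, and its course until time $(k+1)\sigma$ is known at time $k\sigma$. Each $\tilde m(t)$ is a convex combination of points visited by $m_N$ at most $2\sigma$ time units earlier. Hence

$$|\tilde m(t)-m_N(t)|\le2\sigma(1+\varepsilon)=r/2,$$

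and $\tilde m$ keeps distance at least $r/2$ from all $N$ lions.

### 3.3. Dense lions also have a winning strategy

A *winning strategy for the lions* is a causal rule that assigns to each path of the man a family of lion paths, one of which catches him. In continuous time both sides can have winning strategies, because two causal rules need not have a common play [4]. Whether this can happen in Theorem 1 is left open in [2, Section 4].

It can. The proof uses the axiom of choice to select representatives of germs, a device that Barmak [3, Proposition 3] used for a lion in an indiscrete space.

**Proposition 4.** *If the points $b_n$ in Theorem 1 are dense in the plane, then the lions also have a winning strategy.*

**Proof.** Call two paths of the man equivalent if they agree on $[0,t]$ for some $t>0$. Choose a representative $q$ of each class. By density, there are distinct indices $n_1,n_2,\dots$, chosen as a function of $q$ alone, such that $|b_{n_k}-q(1/k)|\le1/k$.

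Against any path $m$ in the class of $q$, lion $n_k$ runs straight to $q(1/k)$ at unit speed and waits there. All other lions stand still. This rule is causal: the positions at time $0$ are fixed, and paths that agree on $[0,t]$ with $t>0$ receive identical responses. For large $k$ we have $m(1/k)=q(1/k)$, so lion $n_k$ catches the man at time $1/k$. ∎
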